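\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\mathbf e}
\newcommand{\Te}{T_{\mathrm{esc}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Instability at zero sound speed in two dimensions]{Nonlinear instability of spinodal states for the compressible Navier-Stokes-Korteweg equations in two dimensions}
\author{Claude}
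\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Navier-Stokes-Korteweg equations in the plane near a constant state with $P'(\rho_*)=0$ and $P''(\rho_*)\ne0$. In dimension $d\ge3$ such a state is known to be asymptotically stable under small localized perturbations. We prove that in two dimensions it is nonlinearly unstable for all values of the viscosity and the capillarity, although the linearized flow decays like the heat flow. An open dense set of small data in $W^{s,1}$ produces solutions that leave a fixed $L^2$-neighborhood of the state. For a perturbation of size $\ve$ we find the asymptotic profile up to times of order $\exp(\theta_*/\ve)$, where $\theta_*$ is explicit. When the viscosity dominates the capillarity, every sufficiently small multiple of a Schwartz perturbation with nonzero mass and zero total momentum leaves the neighborhood, at a time $T$ with $\ve\log T\to\theta_*$.
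\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Navier-Stokes-Korteweg system at a spinodal state}
We are concerned with the stability of constant states for the system
\begin{equation}\label{NSK}
\left\{
\begin{aligned}
&\pt_t\rho+\div(\rho u)=0, &&t>0,\ x\in\R^2,\\
&\pt_t(\rho u)+\div(\rho u\otimes u)+\N P(\rho)=\cL u+\kappa\rho\N\Delta\rho, &&t>0,\ x\in\R^2.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The viscous operator is $\cL=\mu\Delta+(\nu-\mu)\N\div$, and $\mu,\nu,\kappa$ are positive constants.

The system describes a fluid with a liquid and a vapor phase \cite{DS}, so the pressure $P$ is not monotone. The densities with $P'<0$ form the spinodal interval, whose end points are the limits of metastability of the two phases. We consider such an end point and normalize it to $\rho_*=1$. Thus we always assume that
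\begin{equation}\label{spin}
P\text{ is real analytic near }1,\qquad P'(1)=0,\qquad P''(1)\neq0 .
\end{equation}

\subsection{Known results}
If $P'(\rho_*)>0$, small perturbations of $(\rho_*,0)$ give global solutions in every dimension $d\ge2$; see Hattori-Li \cite{HL}, Danchin-Desjardins \cite{DD} and Charve-Danchin-Xu \cite{CDX}. If $P'(\rho_*)<0$, the linearized equations have exponentially growing modes. For equilibria in bounded or periodic domains we refer to Giga-Kajiwara-Tsuda \cite{GKT}.

At the threshold $P'(\rho_*)=0$ the linearized flow decays like the heat flow. Global existence and decay were proved by Chikami-Kobayashi \cite{CK}, Kobayashi-Tsuda \cite{KT}, Kobayashi-Murata \cite{KM} and Song-Xu \cite{SX}. Kobayashi-Nakasato \cite{KN} obtained the asymptotic profile as well. They write the equations for the momentum, where the nonlinearity is a divergence, and estimate them in Fourier-Herz norms with the exponential weight of Foias-Temam \cite{FT}. These norms do not see the oscillation of the linear flow, so no relation between $\nu$ and $\kappa$ is needed. Profiles in the same spaces have since been derived for incompressible flows by Fukuda-Nakasato \cite{FN}.

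As far as we know, every stability theorem for \eqref{spin} in the whole space requires $d\ge3$, and the planar problem has remained open. The difficulty can be seen in the profile of \cite{KN}, one of whose coefficients is
\begin{equation}\label{coef}
\int_0^\infty\!\!\int_{\R^d}\big(P(\rho)-P(1)\big)\,dx\,dt .
\end{equation}
The inner integral has order $t^{-d/2}$, so \eqref{coef} diverges logarithmically if $d=2$. We use the formulation and the Fourier-side method of \cite{KN}, but we treat this coefficient as an unknown function of time. It obeys a Riccati equation whose solutions typically blow up, and we deduce that the state is unstable.

\subsection{Function spaces}
We write $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$.

\begin{dfn}[Weighted Fourier-Herz norms]
For $t>0$, $n\ge0$ and $f$ with Lipschitz Fourier transform, let
\[
\|f\|_{t,n}=\operatorname*{ess\,sup}_{\xi\in\R^2}\ \la\sqrt t\,\xi\ra^n\big(|\wh f(\xi)|+t^{-1/2}|\N\wh f(\xi)|\big),
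\qquad \|f\|_t=\|f\|_{t,6}.
\]
\end{dfn}

\begin{dfn}[The space $X_T$]
Let $\cH^s=H^{s+1}(\R^2)\times H^s(\R^2)^2$ and $X_T=C([0,T];\cH^2)\cap L^2(0,T;\cH^3)$. Solutions are understood to belong to this class on compact time intervals.
\end{dfn}

\section{Main results}

\subsection{Main result I: Nonlinear instability}
Put $\eta_0=2/P''(1)$ and define $V=(a,m)$ by $\rho=1+\eta_0a$, $\rho u=\eta_0m$. Then \eqref{NSK} is the case $\eta=\eta_0$ of
\begin{equation}\tag{$S_\eta$}
\pt_ta+\div m=0,\qquad \pt_tm-\cL m-\kappa\N\Delta a=-\div\Sigma_\eta(a,m).
\end{equation}
Here $v=m/(1+\eta a)$ and
\begin{gather*}
\Sigma_\eta=P_\eta(a)\Id+\eta\big(m\otimes v+\mathcal T(av)-\mathcal K(a)\big),\\
P_\eta(a)=\eta_0\eta^{-2}\big(P(1+\eta a)-P(1)\big),\qquad P_0(a)=a^2,\\
\mathcal T(f)=\mu\N f+(\nu-\mu)(\div f)\Id,\qquad
\mathcal K(a)=\kappa\big(a\Delta a+\tfrac12|\N a|^2\big)\Id-\kappa\N a\otimes\N a .
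\end{gather*}
Other values of $\eta$ will arise by scaling. In this section $\eta=\eta_0$.

In Section \ref{s:crit} we fix a constant $\delta_0>0$, depending only on $\mu,\nu,\kappa,P$, with the following property. If $\|V(0)\|_{\cH^2}\le\delta_0$, the solution exists as long as $\|a(t)\|_{L^2}\le2\delta_0$. We define its \emph{escape time} by
\[
\Te=\inf\{t\ge0;\ \|a(t)\|_{L^2}>\delta_0\}\in[0,\infty].
\]

\begin{thm}[Nonlinear instability]\label{thm:A}
Assume \eqref{spin}, let $\mu,\nu,\kappa>0$ be arbitrary, and let $s\ge4$ be an integer. Consider initial data of the form $(a_0,\N\tilde m_0)$.
\begin{enumerate}
\item For every $\ve>0$ there are Schwartz functions $a_0,\tilde m_0$ such that
\[
\|(a_0,\tilde m_0)\|_{W^{s,1}}\le\ve\qquad\text{and}\qquad\Te<\infty .
\]
\item The pairs $(a_0,\tilde m_0)$ with $\Te<\infty$ form an open dense subset of a ball centered at the origin of $W^{s,1}(\R^2)^2$.
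\end{enumerate}
\end{thm}

\noindent{\bf Comments on Theorem \ref{thm:A}}
\begin{enumerate}[1.]
\item (\emph{The dimension}) If $d\ge3$ and $s$ is large, all small data of this form give global solutions that decay in $L^2$ \cite[Theorems 2.1 and 2.2]{KN}. Theorem \ref{thm:A} shows that the stability theory of \cite{KT,KN} has no analogue in the plane.
\item (\emph{The mechanism}) The pressure is $a^2$ to leading order, whatever the sign of $a$. It therefore pushes the fluid away from any localized disturbance. The outflow creates a larger disturbance on the next length scale. Exactly in two dimensions, this gain does not weaken from one scale to the next.
\end{enumerate}

\subsection{Main result II: Asymptotic behavior and the escape time}
Fix Schwartz functions $a_0,m_0$ with $\int m_0\,dx=0$, and let $(a,m)$ be the solution with initial data $\ve(a_0,m_0)$. Set
\begin{gather}
M=\int a_0\,dx,\qquad B_{ij}=\int x_j\,m_{0,i}\,dx,\qquad q=\frac1{8\pi\nu\kappa},\notag\\
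b_0=\tfrac12\operatorname{tr}B-\nu M,\qquad
D^2=\kappa M^2+\tfrac18\big((B_{11}-B_{22})^2+(B_{12}+B_{21})^2\big).\label{bD}
\end{gather}
Let $\beta$ be the solution of $\beta'=q(\beta^2+D^2)$, $\beta(0)=b_0$. Its lifespan is
\[
\theta_*=8\pi\nu\kappa\int_{b_0}^\infty\frac{dy}{y^2+D^2},
\]
which is finite unless $D=0$ and $b_0\le0$. In particular it is finite if $M\ne0$. Finally, let $k_0,k_1$ be the solutions of
\begin{equation}\label{ode}
k''+\nu k'+\kappa k=0\quad\text{with}\quad (k_0,k_0')(0)=(1,0),\quad (k_1,k_1')(0)=(0,1).
\end{equation}

\begin{thm}[Asymptotic behavior]\label{thm:B}
Assume \eqref{spin} and let $\mu,\nu,\kappa>0$ be arbitrary.
\begin{enumerate}
\item Let $0<\theta<\theta_*$. For small $\ve$ the solution exists up to $t=e^{\theta/\ve}$. At that time, as $\ve\to0$,
\[
\ve^{-1}\,\wh a\Big(t,\frac\xi{\sqrt t}\Big)\longrightarrow
Mk_0(|\xi|^2)-\Big(\frac{\xi\cdot B\xi}{|\xi|^2}+\beta(\theta)-b_0\Big)k_1(|\xi|^2)
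\]
in $L^1_\xi\cap L^\infty_\xi$, and $\ve^{-2}t\|a(t)\|_{L^2}^2\to\beta'(\theta)$.
\item If $\theta_*<\infty$, there are $c>0$ independent of $\ve$ and times $T_\ve$ such that $\ve\log T_\ve\to\theta_*$ and $T_\ve\|a(T_\ve)\|_{L^2}^2\ge c$.
\item Let $m_0=\N\tilde m_0$, where $a_0$ and $\tilde m_0$ are radial Schwartz functions, and let $M=0$, $b_0<0$. Then for small $\ve$ the solution is global, and
\[
(\log t)\,\wh a\big(t,\xi/\sqrt t\big)\longrightarrow8\pi\nu\kappa\,k_1(|\xi|^2)\quad\text{in }L^1_\xi\cap L^\infty_\xi\quad(t\to\infty).
\]
\end{enumerate}
\end{thm}

\begin{thm}[The escape time]\label{thm:C}
Assume \eqref{spin}, $\nu^2\ge4\kappa$ and $\theta_*<\infty$. Then $\Te<\infty$ for all small $\ve>0$, and
\[
\lim_{\ve\to0}\ve\log\Te=\theta_* .
\]
\end{thm}

\noindent{\bf Comments on Theorems \ref{thm:B} and \ref{thm:C}}
\begin{enumerate}[1.]
\item (\emph{A fluid at rest}) If $m_0=0$ and $M\ne0$, then
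\[
\theta_*=\frac{8\pi\nu\sqrt\kappa}{|M|}\Big(\frac\pi2+\operatorname{sgn}(M)\arctan\frac\nu{\sqrt\kappa}\Big).
\]
This covers $a_0>0$, where the initial density lies outside the spinodal interval at every point.
\item (\emph{Scope}) By Theorem \ref{thm:B}(3) and its proof, the condition $\theta_*<\infty$ cannot be dropped. For $\nu^2<4\kappa$ we prove escape for generic data, but we do not know whether Theorem \ref{thm:C} holds. We make no claim about the state that the solution approaches after it escapes.
\item (\emph{Related ideas}) The phenomenon resembles the critical case of Fujita's theorem \cite{Fu,Ha}, where the lifespan is also exponential \cite{LN}. Our system has no comparison principle. The reduction to an equation for a marginal mode, in norms like $\|\cdot\|_t$, goes back to Bricmont-Kupiainen-Lin \cite{BKL}. We also use the concavity method of Levine \cite{Le}, its variant for positive energy \cite{St}, and the Fourier positivity argument of Montgomery-Smith \cite{MS}. The construction in Section \ref{s:small} is akin to ill-posedness arguments that transfer a quadratic term from high to low frequencies \cite{BT}.
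\end{enumerate}

Sections \ref{s:pre} and \ref{s:lin} contain the product estimates and the linear analysis. Section \ref{s:crit} reduces the instability to a property of the long-wave system $(S_0)$. Theorem \ref{thm:A} is proved in Section \ref{s:inst}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{s:asym}.

\smallskip\noindent{\bf Notation.} We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the inner product of $L^2(\R^2)$, and $\mathbb Q$ for the orthogonal projection onto gradients. Our conventions are $(\N f)_{ij}=\pt_jf_i$ and $(\div w)_i=\pt_jw_{ij}$. The positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{s:pre}

\subsection{Scaling and energy}
For $0<\lambda\le1$ let
\[
\mathcal D_\lambda(a,m)(x)=\big(\lambda^2a(\lambda x),\lambda^3m(\lambda x)\big).
\]
Then $V(t)$ solves $(S_{\lambda^2\eta_0})$ if and only if $\mathcal D_\lambda V(\lambda^2t)$ solves $(S_{\eta_0})$. Moreover $\|\mathcal D_\lambda V\|_{\cH^2}\le\lambda\|V\|_{\cH^2}$. Thus $(S_0)$ governs long waves.

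Define $\Pi_\eta$ by $\Pi_\eta''=P_\eta'/(1+\eta a)$ and $\Pi_\eta(0)=\Pi_\eta'(0)=0$. For small $|\eta a|$,
\begin{equation}\label{PPi}
P_\eta(a)=a^2+O(|\eta||a|^3),\qquad \Pi_\eta(a)=\tfrac13a^3+O(|\eta|a^4).
\end{equation}
The momentum equation can be written as
\begin{equation}\label{mom}
\pt_tm+\eta\div(m\otimes v)+\N P_\eta(a)=\cL v+\kappa\N\Delta a+\eta\div\mathcal K(a),
\end{equation}
where $\div\mathcal K(a)=\kappa a\N\Delta a$. Multiplying by $v$, we find that the energy
\[
\cE_\eta(V)=\int\Big(\frac{|m|^2}{2(1+\eta a)}+\frac\kappa2|\N a|^2+\Pi_\eta(a)\Big)dx
\]
satisfies
\begin{equation}\label{energy}
\frac d{dt}\cE_\eta(V)=-\nu\|\div v\|^2-\mu\|\operatorname{curl}v\|^2 .
\end{equation}

\subsection{Product estimates}
We have $\Sigma_\eta=a^2\Id+\eta R_\eta$. Each entry of $R_\eta$ is a finite sum of products of an analytic function of $\eta a$ with a component of one of
\[
a^3,\quad m\otimes m,\quad a\N m,\quad m\otimes\N a,\quad a\N^2a,\quad \N a\otimes\N a .
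\]

\begin{lem}[Nonlinear estimates]\label{lem:prod}
\begin{enumerate}
\item Let $T\le1$, $\|V\|_{X_T}\le r$ and $|\eta|r\le c$. Then
\[
\|a^2\|_{L^2(0,T;H^2)}\le C\sqrt T\,r^2,\qquad \|R_\eta\|_{L^2(0,T;H^2)}\le C(r^2+r^3).
\]
\item Let $t\ge1$, $m=-\div w$, $U=(a,w)$ and $\|U\|_t\le r\le c$. Then
\[
\|a^2\|_{t,4}\le Ct^{-1}r^2,\qquad \|R_{\eta_0}\|_{t,4}\le Ct^{-2}r^2 .
\]
\end{enumerate}
In both cases the Lipschitz constants on the ball of radius $r$ obey the same bounds divided by $r$.
\end{lem}

\begin{proof}
Part (1) holds because $H^2(\R^2)$ is an algebra and each product has at most one factor of top order. For $n\ge3$ we have $\la\cdot\ra^{-n}*\la\cdot\ra^{-n}\le C\la\cdot\ra^{-n}$. By scaling,
\[
\|fg\|_{t,n}\le Ct^{-1}\|f\|_{t,n}\|g\|_{t,n},\qquad \|\N f\|_{t,n-1}\le Ct^{-1/2}\|f\|_{t,n},
\]
which gives (2). In both parts the analytic factors are expanded in power series.
\end{proof}

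\section{Linear analysis}\label{s:lin}

Since the nonlinearity is a divergence, we may look for $m$ in the form $m=-\div w$ with a $2\times2$ matrix $w$. Then $(S_\eta)$ follows from
\begin{equation}\label{Usys}
\left\{\begin{aligned}
\pt_ta&=\div\div w,\\
\pt_tw&=\mu\Delta w+\big((\nu-\mu)\div\div w-\kappa\Delta a\big)\Id+\Sigma_\eta .
\end{aligned}\right.
\end{equation}
Let $U=(a,w)$ and $\be=(0,\Id)$. We denote by $\mathcal A(\xi)$ the symbol of the linear part and by $\cG(t,x)$ its Green matrix. Then $\wh\cG(t,\xi)=e^{t\mathcal A(\xi)}$, $\cG(t,x)=t^{-1}\cG(1,x/\sqrt t)$, and $\int\cG(t,x)\,dx$ is the identity.

\begin{lem}[The Green matrix]\label{lem:G}
For some $c>0$ and every multi-index $\alpha$,
\[
|\pt^\alpha\wh\cG(1,\xi)|\le C_\alpha e^{-c|\xi|^2},\qquad |\pt^\alpha\cG(1,x)|\le C_\alpha e^{-c|x|^2}.
\]
If $\zeta=(M,B)\in\R\times\R^{2\times2}$, the first component $a_\zeta$ of $\cG\zeta$ satisfies
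\begin{gather}
\wh a_\zeta(t,\xi)=Mk_0(t|\xi|^2)-\frac{\xi\cdot B\xi}{|\xi|^2}\,k_1(t|\xi|^2),\label{azeta}\\
t\|a_\zeta(t)\|^2=Q(\zeta):=q\big(b(\zeta)^2+D(\zeta)^2\big),\label{Q}
\end{gather}
where $b(\zeta)=\frac12\operatorname{tr}B-\nu M$ and $D(\zeta)$ is given by \eqref{bD}.
\end{lem}

\begin{proof}
Put $\omega=\xi\cdot\wh w\xi/|\xi|^2$. The linear equations give
\[
\pt_t\wh a=-|\xi|^2\omega,\qquad \pt_t\omega=|\xi|^2(\kappa\wh a-\nu\omega),
\]
which proves \eqref{azeta}. On the invariant subspace $\wh a=\omega=0$ the symbol equals $-\mu|\xi|^2$. Hence all eigenvalues of $\mathcal A(\xi)$ have negative real part for $|\xi|=1$, and $|e^{t\mathcal A(\xi)}|\le Ce^{-ct|\xi|^2}$ by homogeneity. As $\mathcal A$ is a quadratic polynomial, Gronwall's inequality gives $|e^{\mathcal A(\xi+iy)}|\le Ce^{-c|\xi|^2+C|y|^2}$. Cauchy's inequalities and a shift of contour yield the two Gaussian bounds.

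Every solution $k$ of the equation in \eqref{ode} satisfies $\big((k'+\nu k)^2+\kappa k^2\big)'=-2\nu\kappa k^2$. By Plancherel's theorem in polar coordinates,
\[
t\|a_\zeta(t)\|^2=\frac1{4\pi}\cdot\frac1{2\nu\kappa}\cdot\frac1{2\pi}\int_{|n|=1}\big((n\cdot Bn-\nu M)^2+\kappa M^2\big)\,dn ,
\]
which is \eqref{Q}.
\end{proof}

\begin{lem}[Smoothing estimates]\label{lem:lin}
\begin{enumerate}
\item If $0<s\le t/2$, then $\|\cG(t-s)*F-\cG(t)\wh F(0)\|_t\le C(s/t)^{1/2}\|F\|_{s,0}$.
\item If $t/2\le t'\le t$, then $\|\cG(t-t')*F\|_t\le C\|F\|_{t'}$ and
\[
\Big\|\int_{t'}^t\cG(t-s)*F(s)\,ds\Big\|_t\le C\sup_{t'\le s\le t}s\|F(s)\|_{s,4}.
\]
\item Let $V$ solve $(S_\eta)$ with $\Sigma_\eta$ replaced by a given $\Sigma$. For $n\ge0$ and $T\le T_0$,
\[
\|V\|_{L^\infty(0,T;\cH^n)\cap L^2(0,T;\cH^{n+1})}\le C_{T_0}\big(\|V(0)\|_{\cH^n}+\|\Sigma\|_{L^2(0,T;H^n)}\big).
\]
\end{enumerate}
\end{lem}

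\begin{proof}
In (1) and (2) we may take $t=1$ by scaling. The Fourier transform in (1) is $\wh\cG(1-s,\xi)\big[\wh F(\xi)-\wh\cG(s,\xi)\wh F(0)\big]$. The bracket vanishes at $\xi=0$ and has Lipschitz constant at most $C\sqrt s\,\|F\|_{s,0}$. Part (2) follows from $\int_{1/2}^1e^{-c(1-s)|\xi|^2}ds\le C\la\xi\ra^{-2}$.

For (3), take $\wh w(0)=i\,\wh m(0)\otimes\xi/|\xi|^2$. This gives the pointwise bound used in \cite{CK,KN},
\[
|(|\xi|\wh a,\wh m)(t)|\le Ce^{-ct|\xi|^2}|(|\xi|\wh a,\wh m)(0)|+C\int_0^te^{-c(t-s)|\xi|^2}|\xi||\wh\Sigma(s)|\,ds .
\]
Young's inequality in time controls $(\N a,m)$, and $\pt_ta=-\div m$ controls $\|a\|$.
\end{proof}

\section{Local solutions and a criterion for instability}\label{s:crit}

\subsection{Existence of local solutions}

\begin{lem}\label{lem:loc}
\begin{enumerate}
\item There are $\delta_1>0$ and $C_0\ge1$ such that, for $\|V_0\|_{\cH^2}\le\delta_1$, the system $(S_{\eta_0})$ has a solution with $V(0)=V_0$ and $\|V\|_{X_1}\le C_0\|V_0\|_{\cH^2}$. It can also be solved with a small $\Sigma'\in L^2(0,1;H^2)$ added to the stress, and $V$ is a Lipschitz function of $(V_0,\Sigma')$.
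\item A solution of $(S_0)$ exists for any data in $\cH^2$, and continues as long as its norm stays bounded. If $\bar V\in X_T$ solves $(S_0)$, $\eta_j\to0$ and $V_{0,j}\to\bar V(0)$ in $\cH^2$, then for large $j$ the solution of $(S_{\eta_j})$ with data $V_{0,j}$ exists on $[0,T]$, and it tends to $\bar V$ in $X_T$.
\end{enumerate}
Solutions with $|\eta|\|a\|_{L^\infty H^2}\le c$ are unique.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:prod}(1) and \ref{lem:lin}(3), the Duhamel map has Lipschitz constant $C\sqrt T\,r+C|\eta|(r+r^2)$ on the ball of radius $r$ in $X_T$. It is a contraction if $r$ is small and $T=1$, or if $r$ is arbitrary and $T,|\eta|$ are small. In the second case it differs from the map for $\eta=0$ by $O(|\eta|)$, and (2) follows in finitely many steps. For uniqueness, apply the same estimates to a difference on short intervals. The only terms that do not become small with the interval have the coefficient $\eta a$.
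\end{proof}

Fix $\delta\le\delta_1/4$, depending only on $\mu,\nu,\kappa,P$, so small that uniqueness holds for $\|a\|_{H^2}\le4\delta$ and that the absorptions in the proof of Proposition \ref{prop:crit} are valid. The next lemma defines $\delta_0$.

\begin{lem}\label{lem:cont}
There is $\delta_0>0$ such that a solution of $(S_{\eta_0})$ with $\|V(0)\|_{\cH^2}\le\delta_0$ exists and satisfies $\|V(t)\|_{\cH^2}\le\delta$ as long as $\|a(t)\|\le2\delta_0$.
\end{lem}

\begin{proof}
Suppose that $\|V(t')\|_{\cH^2}\le\delta/C_0$. The solution extends to $[t',t'+1]$ with norm at most $\delta$, so $\|V(t'')\|_{\cH^3}\le2\delta$ for some $t''\in[t'+\frac12,t'+1]$. If $\|a(t'')\|\le2\delta_0$, then \eqref{PPi} and \eqref{energy} give $\|V(t'')\|_{\cH^0}\le C\delta_0$. By interpolation, $\|V(t'')\|_{\cH^2}\le C\delta_0^{1/3}\delta^{2/3}\le\delta/C_0$ if $\delta_0$ is small. We can therefore restart at $t''$.
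\end{proof}

\subsection{Negative energy}
We call $V_0\in\cH^2$ \emph{collapsing} if the solution of $(S_0)$ with data $V_0$ has $\cE_0<0$ at some time of its existence.

\begin{lem}\label{lem:neg}
If the solution of $(S_0)$ with data $V_0$ is not global, then $V_0$ is collapsing.
\end{lem}

\begin{proof}
Suppose that $\cE_0\ge0$ on a bounded interval $[0,T)$. By \eqref{energy}, $\pt_ta\in L^2(0,T;L^2)$, so $\|a\|$ is bounded. The inequality $\|a\|_{L^3}^3\le C\|a\|^2\|\N a\|$ and the decrease of $\cE_0$ then bound $\|a\|_{H^1}$, and hence $\|a^2\|$. Lemma \ref{lem:lin}(3) with $n=0$ gives $a\in L^2(0,T;H^2)$. With $n=2$ it gives
\[
\|V(t)\|_{\cH^2}^2\le C+C\int_0^t\|a\|_{H^2}^2\|V\|_{\cH^2}^2\,ds .
\]
So $V$ is bounded in $\cH^2$ and extends beyond $T$.
\end{proof}

\begin{prop}[Criterion for escape]\label{prop:crit}
Let $V_0$ be collapsing, $V_{0,j}\to V_0$ in $\cH^2$, and $\lambda_j\to0$. There is $S<\infty$ such that, for large $j$, the solution of $(S_{\eta_0})$ with data $\mathcal D_{\lambda_j}V_{0,j}$ satisfies $\|a(t)\|=2\delta_0$ at some time $t\le S\lambda_j^{-2}$.
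\end{prop}

\begin{proof}
We work with the rescaled solution, which solves $(S_\eta)$ with $\eta=\lambda_j^2\eta_0$. By Lemma \ref{lem:loc}(2) we may first advance by a fixed time. So we assume that $\cE_\eta(V_{0,j})\le-\gamma<0$ with $\gamma$ independent of $j$.

Suppose that the conclusion fails for the value of $S$ chosen below. By Lemma \ref{lem:cont}, the rescaled solution exists on $[0,S]$ and satisfies
\begin{equation}\label{small}
|\eta|\,\|\wh a\|_{L^1}+|\eta|\,\|a\|^2\le C\delta .
\end{equation}

\noindent{\it The multiplier.}
Let $\alpha\in(0,1)$. Choose $\sigma\in(0,1)$ so that the part $a_*$ of $a(0)$ with frequencies $|\xi|\le\sigma$ has $\|a_*\|\le\alpha$ for large $j$. Then $\|\N a_*\|+\|\wh a_*\|_{L^1}\le C\sigma\alpha$. Put $\psi=\N\Delta^{-1}(a-a_*)$. We have $\pt_t\psi=-\mathbb Qm$, $\|\psi(0)\|\le\|a(0)\|/\sigma$, and $|\eta|\|\N\psi\|_{L^\infty}\le C\delta$ for large $j$. Testing \eqref{mom} with $\psi$ gives
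\begin{align*}
\tfrac12(\|\psi\|^2)''={}&\|\mathbb Qm\|^2-\la a-a_*,P_\eta(a)\ra-\la\N(a-a_*),\nu v+\kappa\N a\ra\\
&-\eta\la\N\psi,m\otimes v-\mathcal K(a)\ra .
\end{align*}
We simplify the right-hand side as follows.
\begin{itemize}
\item We have $\la\N a,m\ra=\frac12(\|a\|^2)'$ and $|v-m|\le C\delta|m|$.
\item The only second derivative in the last term occurs in $\kappa\eta\la a-a_*,a\Delta a\ra$, and we integrate it by parts.
\item By \eqref{PPi}, \eqref{small} and $\|a\|_{L^4}^4\le C\|a\|^2\|\N a\|^2$,
\[
\la a,P_\eta(a)\ra=3\int\Pi_\eta(a)\,dx+O(\delta\|\N a\|^2).
\]
\item We have $|\la a_*,P_\eta(a)\ra|\le C\sigma\alpha\|a\|^2$, and $\|a\|^2\le\alpha^2+2\|\N a\|\|\psi\|$ because $a=a_*+\div\psi$.
\end{itemize}
Young's inequality now yields
\begin{align*}
\tfrac12(\|\psi\|^2)''+\tfrac\nu2(\|a\|^2)'\ge{}&\|\mathbb Qm\|^2-\kappa\|\N a\|^2-3\int\Pi_\eta(a)\,dx\\
&-C\delta(\|m\|^2+\|\N a\|^2)-C_\delta\alpha^2(1+\sigma^2\|\psi\|^2).
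\end{align*}
On the other hand, \eqref{energy} implies
\[
-3\int\Pi_\eta(a)\,dx\ge\tfrac32(1-C\delta)\|m\|^2+\tfrac{3\kappa}2\|\N a\|^2+3\nu\int_0^t\|\div v\|^2ds+3\gamma .
\]

\noindent{\it The concavity argument.}
Let $s_0=L/\sigma$ with $L\ge1$, let $S=40s_0$, and define
\begin{align*}
J(t)&=\|\psi\|^2+\nu\int_0^t\|a\|^2ds+\nu(S-t)\|a(0)\|^2+\gamma(t+s_0)^2,\\
\Xi(t)&=\|\mathbb Qm\|^2+\nu\int_0^t\|\div v\|^2ds+\gamma .
\end{align*}
Since $\delta$ is small, the last two inequalities give $J''\ge\frac92\Xi-2C_\delta\alpha^2\sigma^2J$, provided that $C_\delta\alpha^2\le\gamma$. The continuity equation gives $\frac12(\|a\|^2)'=-\la a+\frac\eta2a^2,\div v\ra$. Hence $(J')^2\le4(1+C\delta)J\Xi$ by the Cauchy-Schwarz inequality. Therefore $y=J'/J$ satisfies
\[
y'\ge\tfrac1{10}y^2-2C_\delta\alpha^2\sigma^2\qquad\text{on }[0,S].
\]
Choose $L$ large in terms of $\gamma$ and $\|V_0\|_{\cH^2}$ only. Then $J'(0)\ge\gamma s_0$ and $J(0)\le2\gamma s_0^2$, so $y(0)\ge1/(2s_0)$. Next choose $\alpha$ with $C_\delta\alpha^2\le\min\{\gamma,1/(160L^2)\}$. This fixes $\sigma$ and $S$ independently of $j$. We obtain $y'\ge y^2/20$, so $y$ becomes infinite no later than $40s_0=S$. This is a contradiction.
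\end{proof}

\section{Nonlinear instability}\label{s:inst}

We shall find collapsing data of arbitrarily small $L^1$-norm. In Sections \ref{s:large} and \ref{s:small} we have $\eta=0$ and $w=\tilde w\,\Id$ with a scalar $\tilde w$. This form is preserved by \eqref{Usys}, and $m=-\N\tilde w$.

\subsection{Large collapsing data}\label{s:large}

\begin{lem}\label{lem:large}
Let $\phi(x)=e^{-|x|^2}$. If $A$ is large, then $(a,m)=(0,-A\N\phi)$ is collapsing.
\end{lem}

\begin{proof}
By Lemma \ref{lem:neg} it suffices to show that the solution is not global. It satisfies
\begin{equation}\label{duh}
\wh a(t)=-Ak_1(t|\xi|^2)\wh\phi-\int_0^tk_1((t-s)|\xi|^2)\,\wh{a^2}(s)\,ds ,
\end{equation}
and $\wh{\tilde w}$ is given by the same formula with $k_1'$ in place of $-k_1$. Since $(k_1')^2+\kappa k_1^2$ decreases, we have $|k_1'|\le1$, $|k_1(r)|\le r$ and $|k_1''|\le C$.

\smallskip\noindent{\it The initial layer.}
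Fix $\tau>0$ and let $T=\tau A^{-1/2}$. We use a Foias-Temam weight with decreasing radius:
\[
W(t,\xi)=\la\xi\ra^6e^{(1-t/T)|\xi|},\qquad [a]=\sup_{0<t\le T}\sup_\xi\frac{W(t,\xi)|\wh a(t,\xi)|}{At}.
\]
The triangle inequality gives $W(s,\xi)|\wh{a^2}(s,\xi)|\le CA^2s^2[a]^2$. Moreover
\[
\int_0^t(t-s)|\xi|^2e^{-(t-s)|\xi|/T}ds\le T^2 .
\]
So the bilinear term in \eqref{duh} has norm at most $CAT^3=C\tau^3A^{-1/2}$. The linear term differs from $At\Delta\phi$ by $O(T)$ in the norm $[\,\cdot\,]$. The nonlinear contribution to $\tilde w$ is $O(A^2T^3)=o(A)$. By contraction, as $A\to\infty$,
\begin{equation}\label{layer}
a=At\big(\Delta\phi+o(1)\big),\qquad \tilde w=A\big(\phi+o(1)\big)\qquad\text{in }H^4,
\end{equation}
uniformly for $0<t\le T$.

\smallskip\noindent{\it Blow-up.}
Let $\psi=-\int_0^tm\,ds$, so that $\div\psi=a$, and put
\[
y=\Big(\|\psi\|^2+\nu\int_0^t\|a\|^2ds\Big)^{1/2},\qquad E=\cE_0(V(0))=\tfrac12A^2\|\N\phi\|^2 .
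\]
Testing the equation with $\psi$, and using $a(0)=0$ in the Cauchy-Schwarz inequality, we get
\begin{equation}\label{yy}
\tfrac12(y^2)''=\|m\|^2-\kappa\|\N a\|^2-\int a^3dx,\qquad (y')^2\le\|m\|^2+\nu\int_0^t\|\pt_ta\|^2ds .
\end{equation}
By \eqref{layer}, $y$ is comparable to $At$ on $(0,T]$. Also $y'(0+)=\sqrt{2E}$ and $\int(\Delta\phi)^3dx=-256\pi/27<0$. Thus on $(0,T]$,
\[
yy''\ge-\int a^3dx-\kappa\|\N a\|^2-\nu\int_0^t\|\pt_ta\|^2ds\ge cA^3t^3-CA^2t .
\]
Here $c,C$ do not depend on $\tau$ once $A\ge A(\tau)$. Integration gives
\[
y'(T)-\sqrt{2E}\ge A^{1/2}(c\tau^3-C\tau),
\]
which is positive if $\tau$ is fixed large.

At all times, \eqref{yy} and \eqref{energy} imply $\frac12(y^2)''\ge\frac52(y')^2-3E$, that is, $yy''\ge\frac32\big((y')^2-2E\big)$. Hence $\big((y')^2-2E\big)y^{-3}$ is positive and nondecreasing for $t\ge T$. So $y'\ge cy^{3/2}$, and the solution is not global.
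\end{proof}

\subsection{Small collapsing data}\label{s:small}
We fix $A$ as in Lemma \ref{lem:large} and put $g=A\phi$. We split $g$ into many small atoms. Each atom is grown by the nonlinearity from a much smaller one.

\begin{prop}\label{prop:small}
For every $\ve>0$ there are Schwartz functions $a_0,\tilde w_0$ such that $\|(a_0,\tilde w_0)\|_{L^1}\le\ve$ and $(a_0,-\N\tilde w_0)$ is collapsing.
\end{prop}

\begin{proof}
Fix $\ell>0$ and let $h\to0$. Enumerate the lattice $h\mathbb Z^2$ as $\{x_i\}$ and put $t_0=he^{-\ell/h^2}$. For $t_0\le t\le h$ define
\[
\beta_i(t)=\frac{h^2g(x_i)}{1+qh^2g(x_i)\log(h/t)},\qquad
U^{\rm app}(t,x)=\sum_i\beta_i(t)\,\cG(t,x-x_i)\be .
\]
Note that $t\beta_i'=q\beta_i^2$. Let $U$ solve \eqref{Usys} with the Schwartz data $U(t_0)=U^{\rm app}(t_0)$. Then
\[
\limsup_{h\to0}\|U(t_0)\|_{L^1}\le C\int\frac{g}{1+q\ell g}\,dx ,
\]
and we fix $\ell$ so large that the right-hand side is less than $\ve$. It remains to show that these data are collapsing for small $h$.

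Let $K_t=a_{\be}(t)$, so that $\int K_t^2\,dx=q/t$ by \eqref{Q}. The difference $Z=U-U^{\rm app}$, with first component $Z_1$, satisfies
\begin{align*}
Z(t)={}&\int_{t_0}^t\sum_i\beta_i(s)^2\Big[\cG(t-s)*K_s^2-\frac qs\cG(t)\Big](\cdot-x_i)\,\be\,ds\\
&+\int_{t_0}^t\cG(t-s)*\big(\Gamma+2a^{\rm app}Z_1+Z_1^2\big)(s)\,\be\,ds ,
\end{align*}
where $\Gamma(s)=\sum_{i\ne j}\beta_i\beta_jK_s(\cdot-x_i)K_s(\cdot-x_j)$. Choose $c_*>0$ such that $|\cG(1,x)|+|\N\cG(1,x)|\le Ce^{-4c_*|x|^2}$, and put
\[
H_t(x)=\frac{c_*}{\pi t}e^{-c_*|x|^2/t},\qquad \Phi_t=\sum_ih^2g(x_i)H_t(\cdot-x_i).
\]
Then $|\cG(t-s)|*\Phi_s\le C\Phi_t$, $|a^{\rm app}(s)|\le C\Phi_s$ and $\Phi_s\le C(1+h^2/s)$.

\smallskip\noindent{\it The estimate for the diagonal terms.}
We claim that
\[
\Big|\cG(t-s)*K_s^2-\frac qs\cG(t)\Big|\le C(st)^{-1/2}H_t\qquad(0<s<t).
\]
For $s\ge t/2$ each term obeys this bound. For $s\le t/2$ the expression is $\cG(t-s)*f$, where the matrix $f=K_s^2-(q/s)\cG(s)$ has mean zero and $|y||f(y)|\le Cs^{-1/2}H_s(y)$. By the mean value theorem it is bounded by
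\[
C(st)^{-1/2}\int_0^1\!\!\int H_{t-s}(x-\vartheta y)H_s(y)\,dy\,d\vartheta
=C(st)^{-1/2}\int_0^1H_{t-s+\vartheta^2s}(x)\,d\vartheta .
\]
This proves the claim. The first line of the formula for $Z$ is therefore at most $Ch^2\Phi_t$.

\smallskip\noindent{\it The estimate for $\Gamma$.}
We have
\[
|K_s(x-x_i)K_s(x-x_j)|\le Cs^{-1}e^{-c_*|x_i-x_j|^2/s}H_s(x-x_i),
\]
and $\sum_{j\ne i}h^2s^{-1}e^{-c_*|x_i-x_j|^2/s}\le C$ for all $s,h>0$. Hence $|\Gamma(s)|\le C\Phi_s$.

\smallskip\noindent{\it Conclusion.}
Solve the equation for $Z$ by iteration in the norm $r(t)=\sup_x|Z(t,x)|/\Phi_t(x)$. The preceding estimates give
\[
r(t)\le Ch+C\int_{t_0}^t\Big(1+\frac{h^2}s\Big)(r+r^2)\,ds,\qquad \int_{t_0}^h\Big(1+\frac{h^2}s\Big)ds\le1+\ell .
\]
So for small $h$ the solution exists up to $t=h$, and $r(h)\le C_\ell h$. The functions $\Phi_h$ are bounded in $L^1\cap L^\infty$. Moreover $U^{\rm app}(h)$ is a Riemann sum for $\cG(h)*g\be$ whose mesh $h$ is much smaller than the width $\sqrt h$ of the kernel. Consequently $U(h)\to g\be$ in $L^2\cap L^\infty$.

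Let $\bar U$ be the solution with data $g\be$, and let $T_1$ be a time at which its energy is negative. For $\eta=0$ the system \eqref{Usys} is semilinear, with nonlinearity $a^2\be$, and $\|\cG(t)\|_{L^1}\le C$. By Gronwall's inequality, $U(h+t)$ exists for $0\le t\le T_1$ and tends to $\bar U(t)$ in $L^2\cap L^\infty$, uniformly in $t$. Parabolic smoothing bounds $U(h+T_1)$ in $H^4$, so it tends to $\bar U(T_1)$ in $H^3$. Its energy is therefore negative for small $h$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:A}}
Take $(a_0,\tilde w_0)$ from Proposition \ref{prop:small} with $\ve/2$ in place of $\ve$. The $W^{s,1}$-norm of $\lambda^2(a_0,\tilde w_0)(\lambda\,\cdot)$ is at most $\ve/2+O(\lambda)$. For small $\lambda$, Proposition \ref{prop:crit} shows that the solution $V^\sharp$ with data $\mathcal D_\lambda(a_0,-\N\tilde w_0)$ reaches $\|a^\sharp(T)\|=2\delta_0$ at a first time $T$. This proves (1).

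Since $W^{4,1}(\R^2)\subset H^3(\R^2)$, all data in a small ball of $W^{s,1}$ satisfy $\|V(0)\|_{\cH^2}\le\delta_0$. The condition $\Te<\infty$ is open in this ball by Lemmas \ref{lem:cont} and \ref{lem:loc}(1).

To prove density, let $V$ be a solution with data in the ball and $\Te=\infty$. It is global, and $\|V(t)\|_{\cH^2}\le\delta$. Let $V^\sharp_y=V^\sharp(t,\cdot-y)$. On $[0,T]$ the sum $V+V^\sharp_y$ has norm at most $\delta_1/2$ and solves $(S_{\eta_0})$ with the additional stress
\[
\Sigma'=\Sigma_{\eta_0}(V)+\Sigma_{\eta_0}(V_y^\sharp)-\Sigma_{\eta_0}(V+V^\sharp_y).
\]
This expression vanishes for functions with disjoint supports. Approximating $V$ and $V^\sharp$ by compactly supported functions and using Lemma \ref{lem:prod}(1), we see that $\Sigma'\to0$ in $L^2(0,T;H^2)$ as $|y|\to\infty$.

Apply Lemma \ref{lem:loc}(1) on successive unit intervals. The solution with data $V(0)+V_y^\sharp(0)$ exists on $[0,T]$ and differs from $V+V_y^\sharp$ by $o(1)$. The $L^2$-norm of its first component at time $T$ tends to $(\|a(T)\|^2+4\delta_0^2)^{1/2}>\delta_0$. So it escapes for large $|y|$, while its data are within $\ve$ of those of $V$. This proves (2). \qed

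\section{Asymptotic behavior of solutions}\label{s:asym}

Since $\wh m_0(0)=0$, we can write $m_0=-\div w_0$ with a Schwartz matrix $w_0$, and then $\int w_0\,dx=B$. In this section we move the initial time to $t=1$, which does not affect any of the statements. Thus $U$ solves \eqref{Usys} with $\eta=\eta_0$ and $U(1)=\ve(a_0,w_0)$. Constants may depend on $(a_0,w_0)$ but not on $\ve$.

\subsection{The equation for the coefficients of the profile}
Let $\zeta(t)=\wh U(t,0)$ and $b(t)=b(\zeta(t))$. We write $\zeta=b\,\be+\zeta^\perp$ and use the norm $|\zeta|=|b|+|\zeta^\perp|$. Note that $b(\be)=1$ and $D(\zeta)=D(\zeta^\perp)$. Define
\[
z(t)=\ve t^{-1/8}+\sup_{1\le s\le t}(s/t)^{1/8}|\zeta(s)| .
\]

\begin{prop}\label{prop:ric}
There is $c_0>0$ such that, for small $\ve$, the solution exists as long as $z\le c_0$ and satisfies
\begin{gather}
\|U(t)\|_t\le Cz(t),\qquad \|U(t)-\cG(t)\zeta(t)\|_t\le C\big(\ve t^{-1/2}+z(t)^2\big),\label{prof}\\
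\big|t\zeta'-Q(\zeta)\be\big|+\big|t\|a\|^2-Q(\zeta)\big|\le Cz^2\big(z+t^{-3/8}\big).\label{ric}
\end{gather}
\end{prop}

\begin{proof}
Let $F=(0,\Sigma_{\eta_0})$, so that $\zeta'(t)=\wh F(t,0)$. By Lemmas \ref{lem:prod}(2) and \ref{lem:lin}(2) and contraction, a solution with small $\|U(t')\|_{t'}$ extends to $[t',2t']$, with $\|U(t)\|_t\le C_1\|U(t')\|_{t'}$. It is small in $H^4$, so it is the solution of Lemma \ref{lem:loc}.

Suppose that $\|U(s)\|_s\le c'$ on $[1,t]$, where $c'$ is small. Put $N(t)=\sup_{1\le s\le t}(s/t)^{1/8}\|U(s)\|_s$. Then $\|F(s)\|_{s,4}\le Cs^{-1}(t/s)^{1/4}N(t)^2$. Duhamel's formula reads
\begin{align*}
U(t)-\cG(t)\zeta(t)={}&\cG(t-1)*U(1)-\cG(t)\wh U(1,0)\\
&+\int_1^t\big[\cG(t-s)*F(s)-\cG(t)\wh F(s,0)\big]ds .
\end{align*}
We use Lemma \ref{lem:lin}(1) for $s\le t/2$ and Lemma \ref{lem:lin}(2) for $s\ge t/2$, and obtain
\[
\|U(t)-\cG(t)\zeta(t)\|_t\le C\ve t^{-1/2}+CN(t)^2 .
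\]
It follows that $N(t)\le Cz(t)+Cc'N(t)$, and hence $N\le C_2z$. With $c_0=c'/(C_1C_2)$, the extension step can be repeated as long as $z\le c_0$. This proves \eqref{prof}.

Since $\|f\|\le Ct^{-1/2}\|f\|_t$ and $\ve t^{-1/2}\le zt^{-3/8}$, the bound for the second term in \eqref{ric} follows from \eqref{prof} and \eqref{Q}. Finally, Lemma \ref{lem:prod}(2) gives $|\zeta'-\|a\|^2\be|\le Ct^{-2}z^2$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}\label{s:B}
\noindent{\it The proof of} (1). Regard $Y=\zeta/\ve$ as a function of $\theta=\ve\log t$. As long as $Y$ stays in a bounded set, \eqref{ric} gives
\[
\frac{dY}{d\theta}=Q(Y)\be+O\big(\ve+e^{-3\theta/(8\ve)}\big),\qquad Y(0)=(M,B).
\]
The error is $O(\ve)$ in $L^1$ on bounded intervals. By Gronwall's inequality,
\begin{equation}\label{Y}
Y(\theta)\longrightarrow(M,B)+(\beta(\theta)-b_0)\be
\end{equation}
uniformly on compact subsets of $[0,\theta_*)$. The assertion follows from \eqref{prof}, \eqref{ric} and \eqref{azeta}.

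\smallskip\noindent{\it The proof of} (2). Choose $\theta_1\in(0,\theta_*)$ with $\beta(\theta_1)\ge4(1+|Y(0)|)$, and let $t_1=e^{\theta_1/\ve}$. By \eqref{Y}, for small $\ve$ we have
\[
z(t_1)\le2b(t_1),\qquad |\zeta^\perp(t_1)|\le\tfrac12b(t_1),\qquad b(t_1)\ge\tfrac12\ve\beta(\theta_1)\ge2\ve .
\]
Let $c_1\le c_0/4$ be a small constant, independent of $\theta_1$ and $\ve$. As long as $t\ge t_1$, $z\le4b$ and $b\le c_1$, the estimate \eqref{ric} implies
\begin{equation}\label{grow}
tb'\ge\tfrac q2b^2,\qquad |(\zeta^\perp)'|\le\tfrac12b',\qquad t\|a\|^2\ge\tfrac q2b^2,\qquad tb'\le Cb^2 .
\end{equation}
Thus $b$ increases, $|\zeta^\perp|\le b/2$ and $z\le2b$. By continuity, \eqref{grow} persists until the first time $T_\ve$ at which $b=c_1$. The first inequality in \eqref{grow} shows that $T_\ve$ is finite and
\[
\theta_1\le\ve\log T_\ve\le\theta_1+\frac4{q\beta(\theta_1)} .
\]
The time $T_\ve$ does not depend on $\theta_1$. Letting $\ve\to0$ and then $\theta_1\to\theta_*$, we get $\ve\log T_\ve\to\theta_*$. Moreover $T_\ve\|a(T_\ve)\|^2\ge qc_1^2/2$.

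\smallskip\noindent{\it The proof of} (3). Take $w_0=-\tilde m_0\Id$. By uniqueness the solution is $O(2)$-equivariant, and its mass is zero. Hence $\zeta^\perp=0$. As long as $z\le2(1+|b_0|^{-1})|b|$ and $|b|\le2\ve|b_0|$, we have $b<0$ and
\[
t\frac d{dt}\frac1{|b|}=q+O\big(|b|+t^{-3/8}\big).
\]
This gives $1/|b|\ge1/(\ve|b_0|)-C$, and it shows that $t^{1/8}|b|$ increases. Therefore $z\le(1+|b_0|^{-1})|b|$, and both conditions hold for all times. It follows that $b(t)\log t\to-1/q$, and we conclude by \eqref{prof} and \eqref{azeta}. \qed

\subsection{The proof of Theorem \ref{thm:C}}
We keep the notation of the proof of Theorem \ref{thm:B}(2), with $\theta_1$ fixed. On $[1,T_\ve]$ we have $\|a(t)\|\le Cz(t)t^{-1/2}$, which tends to zero uniformly as $\ve\to0$. So the solution does not escape before $T_\ve$. It suffices to show that every sequence $\ve_j\to0$ has a subsequence along which $\Te\le CT_{\ve_j}$.

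\smallskip\noindent{\it The limit solution.}
Let $T_j=T_{\ve_j}$ and $U_j(t,x)=T_jU(T_jt,\sqrt{T_j}\,x)$. This function solves \eqref{Usys} with $\eta=\eta_0/T_j$, and $\|U_j(t)\|_t=\|U(T_jt)\|_{T_jt}$. The last inequality in \eqref{grow} gives $t_1/T_j\to0$.

By \eqref{prof} and the equation, the functions $\wh U_j$ are uniformly Lipschitz on compact subsets of $(0,1]\times\R^2$, and they are $O(\la\sqrt t\,\xi\ra^{-6})$. A subsequence of $U_j$ therefore converges in $C_{\rm loc}((0,1];H^4)$ to a solution $\bar U$ with $\eta=0$. By \eqref{grow}, the limit $\bar b$ of $b(T_jt)$ satisfies $\bar b(1)=c_1$ and
\begin{equation}\label{limit}
\|\bar U(t)\|_t\le C\bar b(t),\qquad t\|\bar a(t)\|^2\ge\tfrac q2\bar b(t)^2,\qquad
\bar b(t)\le\Big(\frac1{c_1}+\frac q2\log\frac1t\Big)^{-1}.
\end{equation}
The constant $C$ does not depend on $c_1$.

Extend $\bar U$ to a maximal solution on $(0,T_*)$, and put $f=-(2\pi)^{-2}\,\wh{\bar a}$. By \eqref{limit}, $\|\wh{\bar U}(t')\|_{L^\infty}\to0$ as $t'\to0$, and $\|\bar a\|^2$ is integrable near $0$. Duhamel's formula from $t'\to0$ gives
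\begin{equation}\label{feq}
f(t,\xi)=\int_0^tk_1((t-s)|\xi|^2)\,(f*f)(s,\xi)\,ds\qquad(0<t<T_*).
\end{equation}
Because $\nu^2\ge4\kappa$, we have $k_1(r)>0$ for $r>0$. This is the only use of that hypothesis.

\smallskip\noindent{\it Positivity of $f$.}
Let $f_+=\max\{\operatorname{Re}f,0\}$, so that $|f-f_+|=\dist(f,\R_+)$ with $\R_+=[0,\infty)$. Define
\[
\varrho=\sup_{0<t\le1}\sup_\xi\ \la\sqrt t\,\xi\ra^6\,|f-f_+|(t,\xi)<\infty .
\]
The identity $f*f=f_+*f_++(f-f_+)*(f+f_+)$ and \eqref{limit} give, for $s\le1$,
\[
\dist\big((f*f)(s,\xi),\R_+\big)\le Cc_1\varrho\,s^{-1}\la\sqrt s\,\xi\ra^{-6}.
\]
This bound improves near $\xi=0$. Since $\bar a$ is real, $(f*f)(s,0)=\|f(s)\|^2\ge c\,\bar b^2/s$, while $|\N(f*f)|\le C\bar b^2s^{-1/2}$. So $\operatorname{Re}(f*f)\ge0$ for $\sqrt s\,|\xi|\le c$. The imaginary part $2\operatorname{Re}f*\operatorname{Im}f$ vanishes at $\xi=0$. Differentiating its first factor, we bound its gradient by $Cc_1\varrho s^{-1/2}$. We thus gain the factor $\min\{1,\sqrt s\,|\xi|\}$.

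The distance to $\R_+$ is sublinear, and $0\le k_1(r)\le Ce^{-cr}$. By \eqref{feq},
\begin{align*}
|f-f_+|(t,\xi)&\le Cc_1\varrho\int_0^te^{-c(t-s)|\xi|^2}\,\frac{\min\{1,\sqrt s\,|\xi|\}}{\la\sqrt s\,\xi\ra^{6}}\,\frac{ds}s\\
&\le Cc_1\varrho\,\la\sqrt t\,\xi\ra^{-6}\qquad(0<t\le1).
\end{align*}
Hence $\varrho=0$ if $c_1$ was chosen small. For $t\ge1$ the same identity gives
\[
\|(f-f_+)(t)\|_{L^1}\le C\int_1^t\|f\|_{L^1}\|f-f_+\|_{L^1}\,ds .
\]
By Gronwall's inequality, $f\ge0$ on $(0,T_*)$.

\smallskip\noindent{\it Blow-up of $f$.}
Suppose that $T_*=\infty$, and let $I(s_0)=\int_0^{s_0}\|f(s)\|^2ds$. This is positive for $s_0\ge1$. By Fatou's lemma, $\int_0^{s_0}(f*f)(s,\xi)\,ds\ge I(s_0)/2$ for small $|\xi|$. Therefore \eqref{feq} yields, for all $t$ large in terms of $s_0$,
\begin{equation}\label{low}
f(t,\xi)\ge cI(s_0)\qquad\text{if }1\le t|\xi|^2\le18,
\end{equation}
with $c$ independent of $s_0$. Taking $s_0=1$, we get $\|f(t)\|^2\ge c'/t$ for large $t$. Thus $I(s_0)\to\infty$ as $s_0\to\infty$.

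Let $\chi_0$ be the uniform probability density on the disc $|\xi-(2,0)|\le1$, and let $\chi_{n+1}=\chi_n*\chi_n$. Then $\chi_n$ is supported in $2^n\le|\xi|\le3\cdot2^n$. Equation \eqref{feq} is invariant under $f\mapsto f(Tt,\xi/\sqrt T)$. By \eqref{low} we may thus assume that $f\ge\Lambda_0\chi_0$ for $1\le t\le2$, with $\Lambda_0$ as large as we wish.

Put $\tau_0=1$ and $\tau_{n+1}=\tau_n+4^{-n-1}<2$. If $f\ge\Lambda_n\chi_n$ on $[\tau_n,2]$, then on $[\tau_{n+1},2]$
\[
f\ge\Lambda_n^2\chi_{n+1}\int_0^{4^{-n-1}}k_1(s|\xi|^2)\,ds\ge c\,4^{-n}\Lambda_n^2\chi_{n+1}=:\Lambda_{n+1}\chi_{n+1}.
\]
The number $c\,4^{-n-1}\Lambda_n$ is squared at each step. Hence $\|f(2)\|_{L^1}\ge\Lambda_n\to\infty$ if $\Lambda_0>4/c$, which contradicts $\bar a\in H^3$. So $T_*<\infty$.

\smallskip\noindent{\it Conclusion.}
By Lemma \ref{lem:neg}, $(\bar a,-\div\bar w)(1)$ is collapsing. It is the limit in $\cH^2$ of $V_{0,j}=(a_j,-\div w_j)(1)$. The original solution at time $T_j$ equals $\mathcal D_{\lambda_j}V_{0,j}$ with $\lambda_j=T_j^{-1/2}$. Proposition \ref{prop:crit} gives $\Te\le(1+S)T_j$ for large $j$. \qed

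\end{document}
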